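\documentclass[12pt,leqno]{amsart}
\usepackage[a4paper,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Om}{\Omega}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Polygons, needles and prisms]{Polygons, needles and prisms: the shape of convex sets with extremal Neumann eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the shape of convex sets that optimize a Neumann eigenvalue $\mu_k$ at given perimeter or diameter. In dimension three we prove that maximizers at given surface area exist for all large $k$. They are needles whose cross-sections converge to maximizers of the \emph{first} eigenvalue in the plane, and this gives the sharp asymptotics of the maximum. For $k=1$ we disprove the conjecture that the cube is optimal: a pentagonal prism does better. In the plane we prove, for every $k$ and whatever the multiplicity, that maximizers at given perimeter are polygons and that minimizers at given diameter are polygonal away from their diametral points. Finally, the disk is a local minimizer for at most finitely many $k$, and for no $k\le 9$.
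\end{abstract}

\maketitle

\section{Introduction}
Let $\Om\subset\RR^d$ be a convex domain, by which we always mean a nonempty bounded open convex set. The Neumann problem
\[
\begin{cases}
-\Delta u=\mu u&\text{in }\Om,\\
\partial_n u=0&\text{on }\partial\Om
\end{cases}
\]
has eigenvalues $0=\mu_0(\Om)<\mu_1(\Om)\le\mu_2(\Om)\le\dots$. We write $D(\Om)$ for the diameter and $P(\Om)$ for the perimeter, which is the surface area if $d\ge3$. The products $D^2\mu_k$ and $P^{2/(d-1)}\mu_k$ are invariant under dilations. All optimization problems below are posed among convex domains, and ``local'' refers to the Hausdorff distance.

Bogosel, Henrot and Michetti \cite{BHM} proved that in the plane $P^2\mu_k$ has a maximizer for every $k\ge1$, and that $P^2\mu_k$ and $D^2\mu_k$ have minimizers for $k\ge2$. In $\RR^3$ they obtained a maximizer of $P\mu_k$ for $k=1$. On the shape of these optimizers they made the following observations, the first three on the basis of computations.
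\begin{enumerate}
\item[(a)] The planar maximizers of $P^2\mu_k$ look like polygons. They point out that multiple eigenvalues obstruct the second order method of \cite{LN,LNP}.
\item[(b)] At each boundary point of a minimizer of $D^2\mu_k$, the convexity constraint or the diameter constraint appears to be active.
\item[(c)] The disk appears to minimize $D^2\mu_4$ and $D^2\mu_7$.
\item[(d)] The cube is a natural candidate for the maximum of $P\mu_1$ in $\RR^3$.
\end{enumerate}
The last one is modelled on a question of Laugesen, Polterovich and Siudeja \cite[Problem 9.2]{LS} about the constant
\[
\Theta:=\max\bigl\{P(\omega)\sqrt{\mu_1(\omega)}:\ \omega\subset\RR^2\text{ convex domain}\bigr\}.
\]
The square and the equilateral triangle show that $\Theta\ge4\pi$, and equality is conjectured. Henrot, Lemenant and Lucardesi \cite{HLL} proved the conjectured inequality for domains with two axes of symmetry.

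We prove (a) and (b), disprove (c) and (d), and reduce the three-dimensional problem for large $k$ to the planar problem for $k=1$. The results are as follows.
\begin{itemize}
\item (Theorem \ref{t:polygon}) For every $k\ge1$, each planar local maximizer of $P^2\mu_k$ is a polygon.
\item (Theorem \ref{t:free}) On a planar local minimizer of $D^2\mu_k$, every open boundary arc without diametral points is a finite union of segments.
\item (Theorem \ref{t:needle}) In $\RR^3$, the functional $P\mu_k$ has a maximizer for all large $k$, and
\[
\max_{\Om\subset\RR^3}P(\Om)\mu_k(\Om)\sim\pi\Theta k\qquad(k\to\infty).
\]
Normalized by $\mu_k=1$, the maximizers have length asymptotic to $\pi k$. Their cross-sections converge, along subsequences, to polygons that realize $\Theta$.
\item (Theorem \ref{t:disk}) If $k\le9$, or if $k$ is large enough, the disk is not a local minimizer of $D^2\mu_k$ or $P^2\mu_k$, even among sets of constant width.
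\item (Theorem \ref{t:cube}) The cube does not maximize $P^{2/(d-1)}\mu_1$ in any dimension $d\ge3$. In $\RR^3$ it is beaten by a right prism over the regular pentagon.
\end{itemize}
We do not determine $\Theta$, nor do we settle the conjecture of \cite{BHM} that the $2\times1$ rectangle maximizes $P^2\mu_2$. By Theorem \ref{t:needle}, the equality $\Theta=4\pi$ is equivalent to the asymptotic optimality of the $k\times1\times1$ box in $\RR^3$.

Section \ref{s:polygon} uses the two-sided perturbations of Lamboley and Novruzi \cite{LN}; see also \cite{LNP}. The main new ingredient is a concavity inequality for the second variation of a multiple Neumann eigenvalue, valid on any planar convex domain (Lemma \ref{l:second}). Section \ref{s:needle} treats dimension three. There we count eigenvalues on sets that are large in some directions only, a regime studied for Riesz means by Frank and Larson \cite{FL}. Elongation of maximizers was known within the class of rectangles \cite{BBG}. One step uses the recent proof of P\'olya's inequality for simply connected planar domains \cite{TW}. Sections \ref{s:disk} and \ref{s:cube} deal with the disk and the cube. Theorem \ref{t:disk} is in the spirit of Berger's theorem \cite{Be} on Dirichlet eigenvalues at fixed area. It should be compared with Farrington's result \cite{Fa} that minimizers approach the disk as $k\to\infty$.

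\section{Polygonal structure of optimal shapes}\label{s:polygon}
In this section $\Om\subset\RR^2$ is a convex domain, $k\ge1$, $\lambda=\mu_k(\Om)$ and $E$ is the eigenspace of $\lambda$. We fix an orthonormal basis $(e_j)$ of real eigenfunctions, with eigenvalues $\mu_j$, and set
\[
Q(v,w)=\int_\Om\nabla v\cdot\nabla w-\lambda vw .
\]
We need three known consequences of convexity. Eigenfunctions belong to $H^2(\Om)$ \cite{Gr}, and their gradients are bounded \cite{Ma}. Moreover, a field $X\in H^1(\Om;\RR^2)$ tangent to $\partial\Om$ satisfies Gaffney's inequality $\int|DX|^2\le\int(\operatorname{div}X)^2+(\operatorname{curl}X)^2$; see \cite{Pa}. Equivalently,
\begin{equation}\label{e:gaffney}
\int_\Om\det DX\ge0 .
\end{equation}

Let $\Gamma=\{(x,f(x)):x\in I\}$ be an arc of the upper boundary of $\Om$, where $I$ is an open interval and $f$ is concave and Lipschitz. Traces on $\Gamma$ are regarded as functions of $x$, and a prime denotes their derivative. The support of the measure $\kappa=-f''$ corresponds to the extreme points of $\overline\Om$ on $\Gamma$.

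Let $\mathcal C$ be the convex cone of Lipschitz functions $W$, compactly supported in $I$, such that $f+tW$ is concave for small $t>0$. Let $\mathcal L=\mathcal C\cap(-\mathcal C)$. If $\varphi$ is bounded and compactly supported in $I$, and $\int\varphi\,d\kappa=\int x\varphi\,d\kappa=0$, then $V''=\varphi\kappa$ defines an element of $\mathcal L$. Hence, if an open interval contains infinitely many points of $\supp\kappa$, the elements of $\mathcal L$ supported in it form a space of infinite dimension.

For $V\in\mathcal L$ and $W\in\mathcal C$, let $\Om_t$ be obtained by replacing $f$ with
\[
f+tV+t^2W=\tfrac12(f+2tV)+\tfrac12(f+2t^2W).
\]
It is convex for small $t$. An \emph{extension} of $V$ is a Lipschitz function $\phi$ on $\overline\Om$ that equals $V$ on $\Gamma$ and vanishes near $\partial\Om\setminus\Gamma$. Pulling back $\int\nabla v\cdot\nabla w-\lambda vw$ by the map $(x,y)\mapsto(x,y+t\phi)$ gives $Q+tQ_1+t^2Q_2+O(t^3)$, where
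\begin{align*}
Q_1(v,w)&=\int_\Om\phi_y(\nabla v\cdot\nabla w-\lambda vw)-v_y\nabla\phi\cdot\nabla w-w_y\nabla\phi\cdot\nabla v,\\
Q_2(v,w)&=\int_\Om|\nabla\phi|^2v_yw_y .
\end{align*}
For $u\in E$ we define a bounded linear functional on $H^1(\Om)$ by
\[
g_{V,u}(w)=Q_1(u,w)+Q(\phi u_y,w).
\]
If $w\in H^2(\Om)$, adding $Q(u,\phi w_y)=0$ turns the right side into $\int_\Om\partial_y[\phi(\nabla u\cdot\nabla w-\lambda uw)]$. The Neumann condition reads $u_y=f'u_x$ on $\Gamma$, so
\begin{equation}\label{e:g}
g_{V,u}(w)=\int_IV(u_xw'-\lambda uw)\,dx\qquad(w\in H^2(\Om)).
\end{equation}
In particular $g_{V,u}$ does not depend on the extension. We also put
\[
q_u=\bigl(|\nabla u|^2-\lambda u^2\bigr)\big|_\Gamma,\qquad A_W(u)=\int_Iq_uW\,dx,\qquad c=\frac{f'}{1+f'^2}.
\]

\begin{definition}
A function $V\in\mathcal L$ is \emph{balanced} if $g_{V,u}(e_j)=0$ for all $u\in E$ and all $j$ with $\mu_j\le\lambda$.
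\end{definition}
This imposes finitely many linear conditions on $V$.

\begin{lemma}\label{l:second}
Let $V\in\mathcal L$ be balanced. There is a quadratic form $B_V$ on $E$ such that, for every $W\in\mathcal C$, the eigenvalues of $\Om_t$ that tend to $\lambda$ are $\lambda+t^2\beta_i+o(t^2)$, where the $\beta_i$ are the eigenvalues of $B_V+A_W$ with respect to the $L^2$ norm. For every extension $\phi$ and every $u\in E$,
\begin{equation}\label{e:lower}
B_V(u)\ge-C(\Om,\lambda)\,\|\nabla\phi\|_{L^2}^2\|u\|_{L^2}^2
\end{equation}
and
\begin{equation}\label{e:upper}
B_V(u)\le-\sum_{\mu_j>\lambda}\frac{g_{V,u}(e_j)^2}{\mu_j-\lambda}
+\frac\lambda2\int_Iu^2V^2\,dc-\int_Iq_u\,cVV'\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde\phi$ be an extension of $W$. The map $(x,y)\mapsto(x,y+t\phi+t^2\tilde\phi)$ is bi-Lipschitz from $\Om$ onto $\Om_t$, and the pulled back energy and mass forms are analytic in $t$. For $u,w\in E$ we have $Q_1(u,w)=g_{V,u}(w)=0$, so the eigenvalue does not split at first order. Second order perturbation theory \cite[Chapters II and VII]{Ka} gives the expansion, with
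\[
B_V(u)=Q_2(u,u)-\sum_{\mu_j\ne\lambda}\frac{Q_1(u,e_j)^2}{\mu_j-\lambda}.
\]
The contribution of $\tilde\phi$ is $g_{W,u}(u)=A_W(u)$. Since $u$ and $\nabla u$ are bounded, $|Q_1(u,w)|\le C\|\nabla\phi\|_{L^2}\|u\|_{L^2}\|w\|_{H^1}$. This proves \eqref{e:lower}.

Write $g=g_{V,u}$ and $z=\phi u_y$, and let $G$ be the sum in \eqref{e:upper}. Substituting $Q_1(u,e_j)=g(e_j)-(\mu_j-\lambda)\int ze_j$, we find
\[
B_V(u)+G=Q_2(u,u)+2g(z)-Q(z,z)=2g(z)-Q(u_y,\phi^2u_y).
\]
Set $\{a,b\}=\int_\Om(a_yb_x-a_xb_y)$. By \eqref{e:g}, Green's formula and density,
\[
g(z)=\{\phi u_x,\phi u_y\}-\lambda\int_IV^2uu_y\,dx .
\]
The equation $u_{yy}=-u_{xx}-\lambda u$ gives
\[
Q(u_y,\phi^2u_y)=\{u_x,\phi^2u_y\}-\lambda\int_IV^2uu_y\,dx .
\]
The product rule and Green's formula give
\[
\{u_x,\phi^2u_y\}-\{\phi u_x,\phi u_y\}=\{u_xu_y,\phi^2/2\}=\int_Iu_xu_yVV'\,dx .
\]
Therefore
\[
B_V(u)+G=\{\phi u_x,\phi u_y\}-\int_I\bigl(u_xu_yVV'+\lambda uu_yV^2\bigr)dx .
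\]
The bracket equals $-\int\det D(\phi\nabla u)$, which is nonpositive by \eqref{e:gaffney}. On $\Gamma$ we have $u_y=cu'$ and $u_xu_y=c(q_u+\lambda u^2)$. So the last integral equals $\int q_ucVV'+\frac\lambda2\int c\,(u^2V^2)'$. An integration by parts yields \eqref{e:upper}.
\end{proof}

The lower bound applies to the maximization problem.

\begin{theorem}\label{t:polygon}
Let $k\ge1$. Every local maximizer of $P^2\mu_k$ among planar convex domains is a polygon.
\end{theorem}

\begin{proof}
Otherwise the extreme points accumulate at some boundary point. Write the boundary near this point as a graph $\Gamma$, with the point at $x=0$. For small $\delta>0$ there is a nonzero balanced $V$, supported in $(-\delta,\delta)$, which also satisfies $\int f'V'(1+f'^2)^{-1/2}dx=0$. Take $W=0$. Then
\[
P(\Om_t)=P(\Om)+\frac{t^2}2\int\frac{V'^2}{(1+f'^2)^{3/2}}\,dx+O(t^3).
\]
By Poincar\'e's inequality, the extension $\phi=V(x)\bigl(1-(f(x)-y)/\delta\bigr)_+$ satisfies $\|\nabla\phi\|_{L^2}^2\le C\delta\|V'\|_{L^2}^2$. Now \eqref{e:lower} gives
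\[
P^2\mu_k(\Om_t)\ge P^2\mu_k(\Om)+(c_1-c_2\delta)\|V'\|_{L^2}^2\,t^2+o(t^2),
\]
with $c_1,c_2>0$ independent of $\delta$. For $\delta<c_1/c_2$ this contradicts maximality.
\end{proof}

The upper bound applies to the diameter problem. A point $p\in\partial\Om$ is \emph{diametral} if some point of $\overline\Om$ lies at distance $D(\Om)$ from it. Otherwise it is \emph{free}. The free points form a relatively open subset of $\partial\Om$.

\begin{theorem}\label{t:free}
Let $\Om$ be a local minimizer of $D^2\mu_k$ among planar convex domains. Then every connected component of the set of free points is a finite union of segments.
\end{theorem}

\begin{proof}
Suppose that a component contains infinitely many extreme points. They accumulate from one side at a point of its closure. Taking the $x$-axis along the one-sided tangent there, we obtain a free arc $\Gamma$ on which $|f'|<1$ and $\supp\kappa$ is infinite. Fix a nonzero balanced $V$.

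For every $W\in\mathcal C$ the perturbation is compactly supported in the free set, so $D(\Om_t)=D(\Om)$ for small $t$. By Lemma \ref{l:second} and minimality, none of the forms $B_V+A_W$ is negative definite. These forms make up a convex set, which we separate from the open cone of negative definite forms. This gives nonzero $u_1,\dots,u_m\in E$, with $m\ge1$, such that $\sum_i(B_V+A_W)(u_i)\ge0$ for all $W\in\mathcal C$. Put $q=\sum_iq_{u_i}$. Since $\mathcal C$ is a cone,
\begin{equation}\label{e:multiplier}
\sum_iB_V(u_i)\ge0,\qquad\int_IqW\,dx\ge0\quad\text{for all }W\in\mathcal C .
\end{equation}

We claim that
\begin{equation}\label{e:claim}
\int_Iq\,cVV'\,dx=0 .
\end{equation}
Fix $x_1<x_2$ in $\supp\kappa$, and let $H\in C^{1,1}(I)$ solve $H''=q$, $H(x_1)=H(x_2)=0$. For $x\in\supp\kappa$, let $\kappa_x$ be the restriction of $\kappa$ to a small neighborhood of $x$, normalized to have mass one. Given any $x\in I$, define $W\in\mathcal C$ by
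\[
W''=\alpha_1\kappa_{x_1}+\alpha_2\kappa_{x_2}-\delta_x,
\]
where $\alpha_1,\alpha_2$ are chosen to cancel the moments of order $0$ and $1$. As the neighborhoods shrink, $\int qW=\int HW''$ tends to $-H(x)$. So $H\le0$ on $I$. If $x\in\supp\kappa$, we may replace $-\delta_x$ by $\kappa_x$, which gives $H(x)\ge0$. Thus $H=H'=0$ on $\supp\kappa$.

It follows that $q=0$ almost everywhere on $\supp\kappa$, and that $q$ is orthogonal to affine functions on every gap between two points of $\supp\kappa$. On such a gap $cVV'$ is affine. On a gap adjacent to an endpoint of $I$ the function $V$ vanishes. This proves \eqref{e:claim}.

Since $|f'|<1$, the measure $-dc$ is nonnegative and has the same support as $\kappa$. Comparing \eqref{e:upper}, \eqref{e:multiplier} and \eqref{e:claim}, we see that $u=u_1$ satisfies
\[
g_{V,u}=0,\qquad uV=0\ \text{ on }\supp\kappa .
\]
As $V\ne0$ is affine on the gaps, there is $x_0\in\supp\kappa$ with $V(x_0)\ne0$. Then $u(x_0)=0$. By \eqref{e:g}, the traces $u$ and $b=Vu_x$ solve the linear system
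\begin{equation}\label{e:ode}
b'=-\lambda Vu,\qquad u'=(1+f'^2)\,b/V
\end{equation}
near $x_0$. In particular $b$ is continuous there.

Suppose $b(x_0)\ne0$. Then $x_0$ is an isolated zero of $u$, hence an isolated point of $\supp\kappa$, so $f'$ jumps at $x_0$. The trace $u_y=f'b/V$ then has a jump, which is impossible for a function in $H^{1/2}$. So $b(x_0)=0$, and \eqref{e:ode} forces $u=0$ on an arc around $(x_0,f(x_0))$. The normal derivative vanishes there too. Hence the extension of $u$ by zero solves $-\Delta u=\lambda u$ in a disk centered at this point. By analyticity $u\equiv0$, a contradiction.
\end{proof}

\begin{remark}
The proof only uses that $\mu_k$ cannot be lowered by convex perturbations supported in the arc. It therefore also applies to the free arcs of minimizers in the two problems with an inclusion constraint studied in \cite{CF}.
\end{remark}

\section{Existence and shape of maximizers in dimension three}\label{s:needle}
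We begin with bounds for a planar convex domain $\omega$ of area $A$, perimeter $P$ and diameter $D$. We use the following known inequalities:
\begin{align}
&D\sqrt{\mu_i}\le2j_{0,1}+(i-1)\pi<\pi(i+0.531)&&\text{\cite{Kr,HM}},\label{e:kroger}\\
&A\mu_2\le2\pi(j'_{1,1})^2<21.3&&\text{\cite{GNP,BH}},\label{e:gnp}\\
&A\mu_i\le4\pi i&&\text{\cite{TW}},\label{e:polya}\\
&4A\ge\sqrt3\,D(P-2D)&&\text{(Kubota, see \cite{SA})}.\label{e:kubota}
\end{align}
Here $i\ge1$, and $j_{m,l}$, $j'_{m,l}$ are the positive zeros of $J_m$, $J_m'$. Define
\[
\gamma_1=1,\qquad\gamma_i=0.71\,i+0.38\quad(i\ge2),\qquad
F(x)=1+\sum_{i\ge1}\sqrt{(1-\gamma_i^2/x^2)_+},
\]
with $F(0)=1$.

\begin{lemma}\label{l:planar}
Every planar convex domain satisfies $P\sqrt{\mu_i}\le\Theta\gamma_i$ for all $i\ge1$. Moreover $F(x)\ge x$ for $x\ge0$, with equality only at $x=1$.
\end{lemma}

\begin{proof}
The case $i=1$ is the definition of $\Theta$. For $i\ge2$ it suffices to show $P\sqrt{\mu_i}\le4\pi\gamma_i$. If $P\le2.82D$, this follows from \eqref{e:kroger}. If $2.82D<P\le\pi D$, then \eqref{e:kubota} gives $P^2<22.4A$. Hence $P\sqrt{\mu_2}<1.74\cdot4\pi$ by \eqref{e:gnp}, and $P\sqrt{\mu_i}<1.34\sqrt i\cdot4\pi<4\pi\gamma_i$ for $i\ge3$ by \eqref{e:polya}.

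We have $F=1$ on $[0,1]$. For $x\ge\gamma_7=5.35$, comparison with an integral gives
\[
F(x)\ge1+\int_1^\infty\sqrt{\Bigl(1-\frac{(0.71s+0.38)^2}{x^2}\Bigr)_+}\,ds\ge1+\frac{\pi x/4-1.09}{0.71}>x .
\]
Finally, $F$ is concave on each $[\gamma_i,\gamma_{i+1}]$. Its values at $1.8$, $2.51$, $3.22$, $3.93$, $4.64$ exceed $1.83$, $2.6$, $3.4$, $4.1$, $4.9$ respectively.
\end{proof}

The next lemma transfers trial functions from a cylinder to a set that almost fills it. The cylinder may be arbitrarily thin.

\begin{lemma}\label{l:cell}
For $D_0>0$ and $\delta\in(0,1)$ there is $\epsilon>0$ with the following property. Let $C\subset\RR^3$ be a convex domain with $D(C)\le D_0$, and let $C'\subset C$ be open with $|C\setminus C'|\le\epsilon|C|$. If $u\in H^1(C)\setminus\{0\}$ and $\int_C|\nabla u|^2\le(1-\delta)\int_Cu^2$, then $\int_{C'}|\nabla u|^2<\int_{C'}u^2$.
\end{lemma}

\begin{proof}
By John's theorem, $C$ is the image of a convex domain lying between the balls $B_1$ and $B_3$ under an affine map whose linear part has norm at most $D_0$. Sobolev's inequality holds uniformly on such domains. Therefore
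\[
|C|^{1/3}\|u\|_{L^6(C)}\le c_0\bigl(\|u\|_{L^2(C)}+D_0\|\nabla u\|_{L^2(C)}\bigr)
\]
with an absolute constant $c_0$. H\"older's inequality gives $\int_{C\setminus C'}u^2\le c_0^2(1+D_0)^2\epsilon^{2/3}\int_Cu^2$. This is less than $\delta\int_Cu^2$ for small $\epsilon$.
\end{proof}

Let $M_k$ be the supremum of $P(\Om)\mu_k(\Om)$ over convex domains $\Om\subset\RR^3$. It is finite, because $D^2\mu_k$ is bounded on this class \cite{Kr,HM}.

\begin{theorem}\label{t:needle}
The following statements hold.
\begin{enumerate}
\item[(i)] $M_k>\pi\Theta k$ for every $k\ge1$, and $M_k/k\to\pi\Theta$.
\item[(ii)] $M_k$ is attained for all sufficiently large $k$.
\item[(iii)] Let $\Om_k$ be maximizers with $\mu_k(\Om_k)=1$. After rigid motions, every subsequence has a further subsequence with the following properties. The projection of $\Om_k$ on the $x_3$-axis is $(0,L_k)$, with $L_k\sim\pi k$. For every $z\in(0,1)$, the section of $\Om_k$ at height $zL_k$ converges to a polygon $\omega_z$ with $P(\omega_z)=\Theta$ and $\mu_1(\omega_z)=1$.
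\end{enumerate}
\end{theorem}

\begin{proof}
Let $\omega$ be a planar convex domain with $\mu_1(\omega)=1$ and $P(\omega)=\Theta$. The cylinder $\omega\times(0,\pi k)$ has $\mu_k=1$, and its surface area exceeds $\pi\Theta k$. This is the inequality in (i).

Now let $\Om_k$, for $k$ in an infinite set, be \emph{any} convex domains with
\begin{equation}\label{e:competitor}
\mu_k(\Om_k)=1,\qquad P(\Om_k)\ge\pi\Theta k .
\end{equation}
Place the origin at the center of the John ellipsoid of $\Om_k$, and the coordinate axes along its semi-axes $a_1\le a_2\le a_3$. Along a subsequence, the last $n$ semi-axes tend to infinity and the others stay bounded. Here $n\ge1$ by \eqref{e:competitor}. Write $x=(x',x'')\in\RR^{3-n}\times\RR^n$, and let $U_k$ be the projection of $\Om_k$ on $\RR^n$.

\smallskip
\noindent\textbf{Counting eigenvalues.}
Fix $\ell>0$ and $\delta\in(0,1/2)$, and tile $\RR^n$ by cubes of side $\ell$. For an open cube $S\subset(1-\delta)U_k$ of the tiling, let $C'_S=\Om_k\cap\{x''\in S\}$. Let $\omega_S$ be its projection on $\RR^{3-n}$, and $C_S=\omega_S\times S$. The diameters of the sets $C_S$ are bounded independently of $k$.

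We claim that $|C'_S|/|C_S|\to1$, uniformly in $S$. Divide each coordinate $x_i$ by $a_i$. Then $\Om_k$ contains the unit ball, so it contains a ball $B(y,\delta)$ with $y''\in S$, while the diameter of $S$ tends to $0$. By convexity, for each $s\in(0,1)$ and all large $k$,
\begin{equation}\label{e:fill}
\bigl((1-s)\omega_S+sy'\bigr)\times S\subset C_S' .
\end{equation}
This proves the claim. For $n=3$ we simply have $C_S'=C_S=S$.

Return to the original coordinates. Let $N_S$ be the number of eigenvalues at most $1-\delta$ on $C_S$, with Dirichlet conditions on $\omega_S\times\partial S$ and Neumann conditions elsewhere. Restrict the corresponding eigenfunctions to $C'_S$ and extend them by zero to $\Om_k$. By Lemma \ref{l:cell}, for large $k$ they span a subspace of $H^1(\Om_k)$ of dimension $\sum_SN_S$ on which the Rayleigh quotient is less than $1$. Since $\mu_k(\Om_k)=1$,
\begin{equation}\label{e:count}
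\sum_SN_S\le k .
\end{equation}

\smallskip
\noindent\textbf{Only one direction is long.}
If $n=3$, then \eqref{e:count} with a large fixed $\ell$ gives $|\Om_k|=O(k)$. Since $P(\Om_k)/|\Om_k|\to0$, this contradicts \eqref{e:competitor}.

If $n=2$, count only the eigenfunctions that do not depend on $x'$, and use Weyl's law for the square. Letting $k\to\infty$, then $\ell\to\infty$, then $\delta\to0$, we get $\limsup|U_k|/k\le4\pi$. Comparison with a circumscribed cylinder gives
\[
P(\Om_k)\le2|U_k|+O(a_3)=(2+o(1))|U_k| .
\]
So $\limsup P(\Om_k)/k\le8\pi<4\pi^2\le\pi\Theta$, again a contradiction. Hence $n=1$.

\smallskip
\noindent\textbf{The cross-sections.}
Translate along the $x_3$-axis so that the projection becomes $(0,L_k)$. All sections lie in a fixed disk. After division of $x_3$ by $L_k$, a subsequence of the sets $\overline{\Om_k}$ converges to a compact convex set $K$. For $0<z<1$, the section of $\Om_k$ at height $zL_k$ converges to the section $\omega_z$ of $K$. By \eqref{e:fill}, if $\delta<z<1-\delta$, the set $\omega_S$ for the interval $S$ at height $zL_k$ has the same limit.

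Put $p(z)=P(\omega_z)$, where the perimeter of a segment is twice its length. Split the unit normal of $\partial\Om_k$ into its horizontal and vertical parts. The coarea formula gives
\begin{equation}\label{e:area}
P(\Om_k)\le L_k\Bigl(\int_0^1p(z)\,dz+o(1)\Bigr),
\end{equation}
since the vertical part contributes twice the area of the horizontal projection, which is bounded.

Set $m_i(z)=(\Theta\gamma_i/p(z))^2$ for $i\ge2$. Set $m_1(z)=\mu_1(\omega_z)$ if $\omega_z$ has interior points, and $m_1(z)=(4j_{0,1}/p(z))^2$ otherwise. These numbers are $+\infty$ if $p(z)=0$. By Lemma \ref{l:planar}, by \eqref{e:kroger} and by the continuity of eigenvalues on convex domains \cite{HP}, we have $\limsup\mu_i(\omega_S)\le m_i(z)$. Moreover
\[
N_S=\sum_{i\ge0}\Bigl\lfloor\frac\ell\pi\sqrt{(1-\delta-\mu_i(\omega_S))_+}\Bigr\rfloor .
\]
Apply Fatou's lemma in \eqref{e:count}, then let $\ell\to\infty$ and $\delta\to0$. This gives
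\[
\liminf\frac{\pi k}{L_k}\ge\int_0^1\mathcal R(z)\,dz,\qquad\mathcal R(z):=1+\sum_{i\ge1}\sqrt{(1-m_i(z))_+}.
\]
Since $4j_{0,1}<\Theta$, we have $\mathcal R\ge F(p/\Theta)$. Together with Lemma \ref{l:planar}, \eqref{e:area} and \eqref{e:competitor}, this yields
\[
\liminf\frac{\pi k}{L_k}\ge\int_0^1\mathcal R\ge\int_0^1F\Bigl(\frac p\Theta\Bigr)\ge\int_0^1\frac p\Theta
\ge\limsup\frac{P(\Om_k)}{\Theta L_k}\ge\limsup\frac{\pi k}{L_k}.
\]
All these inequalities are therefore equalities. So $p=\Theta$ and $\mathcal R=1$ almost everywhere, $L_k\sim\pi k$, and $P(\Om_k)/k\to\pi\Theta$.

The equality $\mathcal R(z)=1$ forces $m_1(z)\ge1$. Together with $p(z)=\Theta>4j_{0,1}$, this shows that $\omega_z$ has interior points and that $\mu_1(\omega_z)=1$. Hence $K$ has interior points, and by continuity the same conclusions hold for every $z\in(0,1)$. Each $\omega_z$ is a polygon by Theorem \ref{t:polygon}. Also, $a_1$ and the inradius of $\Om_k$ stay bounded below along the subsequence.

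\smallskip
\noindent\textbf{Conclusion.}
Applying this to domains that satisfy \eqref{e:competitor} and $P(\Om_k)\ge M_k-1$ proves (i). Applying it to maximizers proves (iii).

For (ii), fix $k$ and take a maximizing sequence normalized by $\mu_k=1$. Its diameters are bounded. Unless its inradii tend to zero, Blaschke's selection theorem provides a maximizer. So if $M_k$ were not attained for infinitely many $k$, we could choose domains satisfying \eqref{e:competitor} with inradius at most $1/k$. We have just shown that this is impossible.
\end{proof}

\section{Analysis of the disk}\label{s:disk}
Let $\lambda=(j'_{m,l})^2$ be a positive eigenvalue of the unit disk $B$. The functions $J_m'$, $m\ge0$, have no common positive zeros \cite{HS}. So the eigenspace is spanned by $J_m(\sqrt\lambda\,r)e^{\pm im\theta}$. It is shown in \cite{BHM} that $B$ is not a local minimizer when $\mu_k$ is simple or $\mu_k=\mu_{k+1}$. To treat the case $\mu_{k-1}=\mu_k$ as well, we must lower both branches of a double eigenvalue.

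For odd $n\ge3$ and small $\epsilon$, let $B_{n,\epsilon}$ be the convex domain with support function $1+2\epsilon\cos n\alpha$. It has constant width, so its diameter is $2$ and its perimeter is $2\pi$. Put
\[
\Lambda_p=\Lambda_{-p}=\frac{\sqrt\lambda\,J_p'(\sqrt\lambda)}{J_p(\sqrt\lambda)}\in\RR\cup\{\infty\}.
\]
The Bessel recurrences give
\begin{equation}\label{e:recurrence}
\Lambda_m=0,\qquad\Lambda_{p+1}=\frac\lambda{p-\Lambda_p}-(p+1).
\end{equation}

\begin{lemma}\label{l:disk}
If $n\ne m$, every eigenvalue of $B_{n,\epsilon}$ that tends to $\lambda$ equals
\[
\lambda+\frac{2\lambda C_n}{\lambda-m^2}\,\epsilon^2+O(\epsilon^3),
\]
where
\[
C_n=(n^2-1)(\lambda+m^2)-2m^2n^2-\sum_{p=m\pm n}\frac{(\lambda-mp)^2}{\Lambda_p}.
\]
\end{lemma}

\begin{proof}
The eigenpairs can be chosen analytic in $\epsilon$ \cite{Ka} and are smooth up to the boundary, so we may expand the boundary condition. Let $h=2\cos n\alpha$, $\nu=(\cos\alpha,\sin\alpha)$ and $\tau=(-\sin\alpha,\cos\alpha)$. The boundary point with normal $\nu$ is $(1+\epsilon h)\nu+\epsilon h'\tau$. With derivatives in the fixed frame $(\nu,\tau)$, evaluated at the point $\nu$, the Neumann condition becomes
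\[
u_\nu+\epsilon(hu_{\nu\nu}+h'u_{\nu\tau})
+\frac{\epsilon^2}2\bigl(h^2u_{\nu\nu\nu}+2hh'u_{\nu\nu\tau}+h'^2u_{\nu\tau\tau}\bigr)=O(\epsilon^3).
\]
For a solution $U(r)e^{ip\theta}$ of $-\Delta u=\lambda u$ we have at $r=1$, omitting the factor $e^{ip\alpha}$,
\[
u_{\nu\nu}=-U'+(p^2-\lambda)U,\qquad u_{\nu\tau}=ip(U'-U).
\]
For the unperturbed mode $p=m$, with $U=1$ and $U'=0$, we also have $u_{\nu\nu\nu}=-u_{\nu\tau\tau}=\lambda-3m^2$.

Since $n\ne2m$ and $n\ne m$, the two modes $\pm m$, when distinct, are not coupled at orders $\epsilon$ and $\epsilon^2$. They give the same result by conjugation, so we consider the mode $m$. At order $\epsilon$ the eigenvalue does not move, and the modes $p=m\pm n$ appear with
\[
U_p'=\lambda-mp,\qquad U_p=U_p'/\Lambda_p .
\]
Write the eigenvalue as $\lambda+\lambda_2\epsilon^2+O(\epsilon^3)$. The coefficient of $\epsilon^2e^{im\alpha}$ in the boundary condition gives
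\[
\frac{m^2-\lambda}{2\lambda}\lambda_2+\sum_{p=m\pm n}\Bigl[\bigl((p-m)p-1\bigr)U_p'-(\lambda-mp)U_p\Bigr]+(1-n^2)(\lambda-3m^2)=0 .
\]
Solving for $\lambda_2$ proves the lemma.
\end{proof}

\begin{theorem}\label{t:disk}
Let $1\le k\le9$, or let $k$ be sufficiently large. Then there is an odd $n\ge3$ such that $\mu_k(B_{n,\epsilon})<\mu_k(B)$ for all small $\epsilon\ne0$. In particular, $B$ is not a local minimizer of $D^2\mu_k$ or of $P^2\mu_k$.
\end{theorem}

\begin{proof}
Since $\lambda>m^2$, we need an odd $n\ge3$, $n\ne m$, with $C_n<0$. Put $e=\lambda-m^2$ and $M=m^2$. Three steps of \eqref{e:recurrence} in each direction give
\begin{equation}\label{e:C3}
C_3=-\frac{32\,\mathcal P}{D_+D_-},
\end{equation}
where
\begin{align*}
D_\pm&=e^2-(3m^2\pm15m+12)e\pm9m^3+32m^2\pm24m,\\
\mathcal P&=(2M+3)e^4+(19M-36)e^3-(12M^2-6M)e^2\\
&\qquad-(109M^2-144M)e-53M^3+72M^2 .
\end{align*}

\smallskip
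\noindent\textbf{Small $k$.}
For $k=5$ we have $m=0$ and $\lambda=14.68\ldots$. Then \eqref{e:C3} reads $C_3=-96\lambda/(\lambda-12)<0$.

The other indices $k\le9$ correspond to $\lambda=(j'_{m,1})^2$ with $1\le m\le4$. Take $n=2m+1$, $b=m(m+1)$ and $s=\lambda-b$. Then $\Lambda_{m+1}=s/m$, and $\Lambda_{3m+1}>0$ because $\sqrt\lambda<3m+1$. For $m=1,2,3,4$, the number $s$ is positive and smaller than $1.40$, $3.33$, $5.66$, $8.28$ respectively. In each case $s^2<mb$, so
\[
C_n\le4b(s+m)-2m^2-\frac{m(2b+s)^2}s<\frac{4b}s(s^2-mb)<0 .
\]

\smallskip
\noindent\textbf{Large $k$.}
It suffices to show that every sequence of eigenvalues $\lambda\to\infty$ has a subsequence along which a suitable $n$ exists. Since $j'_{m,1}-m\to\infty$, we have $e/(m+1)\to\infty$. Hence
\[
\mathcal P\sim(2M+3)e^4,\qquad D_\pm/e=e-3m^2+o(e+m^2).
\]
By \eqref{e:C3}, $C_3<0$ eventually along any subsequence on which $m^2/\lambda$ stays away from $1/4$. Two cases remain: $m=3$, and $m^2/\lambda\to1/4$. In both we take $n=5$.

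If $m=3$, then \eqref{e:recurrence} gives
\[
\Lambda_2=2-\frac\lambda3,\qquad
\Lambda_8=\frac{\lambda^3-396\lambda^2+24960\lambda-322560}{27\lambda^2-2760\lambda+40320},
\]
and $C_5\to-6816$.

In the last case put $a=m/\sqrt\lambda\to1/2$ and $\xi=1/\sqrt\lambda\to0$. The ratios $w_j=J_{m+j}(\sqrt\lambda)/J_m(\sqrt\lambda)$ are the polynomials in $(a,\xi)$ given by
\[
w_0=1,\qquad w_{\pm1}=a,\qquad w_{j+1}+w_{j-1}=2(a+j\xi)w_j .
\]
They satisfy $w_{-j}(a,\xi)=w_j(a,-\xi)$. With $T(a,\xi)=2(1-a^2-5a\xi)^2w_5/(w_4-w_6)$ we therefore have
\[
\frac{C_5}\lambda=24-26a^2-\frac{T(a,\xi)-T(a,-\xi)}\xi .
\]
At $a=1/2$, up to $O(\xi^2)$,
\[
w_4=-\tfrac12-8\xi,\qquad w_5=\tfrac12-11\xi,\qquad w_6=1+2\xi .
\]
So $T$ is smooth near $(1/2,0)$, and $\partial_\xi T(1/2,0)=53/4$. Thus $C_5/\lambda\to-9$.
\end{proof}

\section{Analysis of the cube}\label{s:cube}
The pentagonal prism and the cube have very close values, so we need an accurate lower bound for the first eigenvalue of the regular pentagon. We obtain it from an explicit solution of the Helmholtz equation with a small normal derivative. The argument is a boundary version of Temple's inequality.

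\begin{lemma}\label{l:pentagon}
The regular pentagon $\Pi$ with inradius $r=1.6878$ satisfies $\mu_1(\Pi)\ge1$.
\end{lemma}

\begin{proof}
Center $\Pi$ at the origin of $\mathbb C$, with one side given by
\[
z=r\bigl(1+it\tan(\pi/5)\bigr),\qquad-1\le t\le1 .
\]
Its circumradius is $R=r/\cos(\pi/5)=2.0862\ldots$. Let $\mathcal Q(w)=\int_\Pi|\nabla w|^2-|w|^2$. The space $H^1(\Pi;\mathbb C)$ is the orthogonal sum of the classes
\[
\mathcal H_j=\{w:\ w(e^{2\pi i/5}z)=e^{2\pi ij/5}w(z)\},\qquad|j|\le2,
\]
which reduce the Neumann Laplacian. Let $\hat w_m$ be the Fourier coefficients of $w$ on the circle $|z|=r$. For $w\in\mathcal H_j$ they vanish unless $m\equiv j\pmod5$.

\smallskip
\noindent\textbf{A lower bound for $\mathcal Q$.}
Since $r<j_{0,1}$, the contribution of the inscribed disk to $\mathcal Q(w)$ is at least $2\pi\sum_m\rho_m|\hat w_m|^2$, where $\rho_m=rJ_m'(r)/J_m(r)$. By their variational characterization these numbers increase with $|m|$. We have $\rho_2>1.49$ and $\rho_4>3.7$.

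Suppose that $\rho_m\ge\chi_0>0$ whenever $\hat w_m\ne0$. Outside the disk use the variable $s=\log(|z|/r)$, for which $0\le Rs<0.4422$, and set
\[
\chi(s)=R\tan\bigl(\arctan(\chi_0/R)-Rs\bigr).
\]
Then $\chi'=-\chi^2-R^2$, so $\partial_s(\chi|w|^2)\le|\partial_sw|^2-R^2|w|^2$. Integrating along rays and discarding the angular derivative, we get
\begin{equation}\label{e:ray}
\mathcal Q(w)\ge\int_{\partial\Pi}\chi\,|w|^2\,d\theta .
\end{equation}
For $\chi_0=1.49$ the function $\chi$ is positive. So $\mathcal Q\ge0$ on $\mathcal H_{\pm2}$, and on the hyperplane $\hat w_0=0$ of $\mathcal H_0$. The only eigenvalue below $1$ in these three classes is therefore $\mu_0=0$. By conjugation, it remains to prove that $\mathcal Q\ge0$ on $\mathcal H_1$.

If $w\in\mathcal H_1$ and $\hat w_1=0$, we may take $\chi_0=3.7$. In terms of arc length, \eqref{e:ray} becomes
\begin{equation}\label{e:sigma}
\mathcal Q(w)\ge\int_{\partial\Pi}\sigma|w|^2,\qquad\frac1\sigma=\frac{|z|^2}{r\chi}\le0.46+1.3\,t^2 .
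\end{equation}
To see the last inequality, note that the derivative of $|z|^2/\chi$ with respect to $|z|^2$ is $\chi^{-1}+(1+R^2\chi^{-2})/2$, which is increasing. So $1/\sigma$ is convex in $t^2$. Its values at $t=0$ and $t=1$ are less than $0.457$ and $1.75$.

\smallskip
\noindent\textbf{An approximate eigenfunction.}
Let $Z_m=J_m(|z|)e^{im\theta}$ and
\[
\psi=Z_1-2Z_{-4}+12Z_6-1400Z_{-9}\in\mathcal H_1 .
\]
Every element of $\mathcal H_1$ has the form $\alpha\psi+w$ with $\alpha\in\mathbb C$ and $\hat w_1=0$. Since $-\Delta\psi=\psi$, Green's formula and \eqref{e:sigma}, after completing the square, give
\[
\mathcal Q(\alpha\psi+w)\ge|\alpha|^2\int_{\partial\Pi}\Bigl(\re(\bar\psi\,\partial_n\psi)-\frac{|\partial_n\psi|^2}\sigma\Bigr).
\]
The five sides contribute equally. Let $g=2\partial_x\psi$, and let $\langle\cdot\rangle$ denote the mean over the side $-1\le t\le1$. It suffices to prove
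\begin{equation}\label{e:temple}
2\re\langle\bar\psi g\rangle>\bigl\langle(0.46+1.3\,t^2)|g|^2\bigr\rangle .
\end{equation}

We have $2\partial_xZ_m=Z_{m-1}-Z_{m+1}$ and $2\partial_yZ_m=i(Z_{m-1}+Z_{m+1})$. So on this side $\psi=\sum_ja_j(it)^j$ and $g=\sum_jb_j(it)^j$, where
\[
a_j=\frac{\eta^j}{j!}\sum_{l=0}^j\binom jlv_{j-2l},\qquad
b_j=\frac{\eta^j}{j!}\sum_{l=0}^j\binom jl(v_{j-2l-1}-v_{j-2l+1}).
\]
Here $\eta=\frac r2\tan(\pi/5)=0.6131292\ldots$ and
\[
v_n=J_{n+1}(r)-2J_{n-4}(r)+12J_{n+6}(r)-1400J_{n-9}(r).
\]
The alternating power series of the Bessel functions give the following values, each with an error of at most one unit.
\[
\begin{array}{r|r|r||r|r|r}
j&10^5a_j&10^6b_j&j&10^5a_j&10^6b_j\\ \hline
0&54665&11011&7&-302&-9555\\
1&54416&23318&8&98&1954\\
2&6363&141747&9&-15&-292\\
3&17219&-10982&10&3&44\\
4&4207&211752&11&0&-5\\
5&-134&-81462&12&0&1\\
6&1197&41229&&&
\end{array}
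\]
Since $|v_n|\le1415$, both tails are bounded by $2830\sum_{j\ge13}(2\eta)^j/j!<8\cdot10^{-6}$. The polynomials $\tilde\psi,\tilde g$ defined by the table therefore satisfy
\[
|\psi-\tilde\psi|\le1.4\cdot10^{-4},\qquad|g-\tilde g|\le2.1\cdot10^{-5}\qquad\text{on }[-1,1].
\]
Integrating these polynomials gives
\begin{align*}
\re\langle\overline{\tilde\psi}\,\tilde g\rangle&>2.12\cdot10^{-4},&\langle|\tilde\psi|^2\rangle&<0.36,\\
\langle|\tilde g|^2\rangle&<2.77\cdot10^{-4},&\langle t^2|\tilde g|^2\rangle&<1.79\cdot10^{-4}.
\end{align*}
By the Cauchy--Schwarz and triangle inequalities, the left side of \eqref{e:temple} exceeds $3.9\cdot10^{-4}$ and the right side is less than $3.7\cdot10^{-4}$.
\end{proof}

\begin{theorem}\label{t:cube}
For every $d\ge3$, the prism $\Pi\times(0,\pi)^{d-2}$ has a strictly larger value of $P^{2/(d-1)}\mu_1$ than the cube.
\end{theorem}

\begin{proof}
By Lemma \ref{l:pentagon} and separation of variables, the prism and the cube $(0,\pi)^d$ both have $\mu_1=1$. We have $P(\Pi)=10r\tan(\pi/5)$ and $|\Pi|=rP(\Pi)/2>10.3>\pi^2$. For $d=3$ the surface area of the prism is
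\[
\pi P(\Pi)+2|\Pi|=10\,r(r+\pi)\tan(\pi/5)>59.220>6\pi^2=59.217\ldots
\]
For general $d$ it equals $\pi^{d-3}\bigl(\pi P(\Pi)+2|\Pi|+2(d-3)|\Pi|\bigr)$. This exceeds $2d\pi^{d-1}$, the surface area of the cube.
\end{proof}

\begin{remark}
We do not claim that a pentagonal prism is the maximizer of $P\mu_1$ in $\RR^3$. The shape of that maximizer remains open.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BBG} M. van den Berg, D. Bucur, K. Gittins, Maximising Neumann eigenvalues on rectangles, \emph{Bull. Lond. Math. Soc.} 48 (2016).
\bibitem{Be} A. Berger, The eigenvalues of the Laplacian with Dirichlet boundary condition in $\RR^2$ are almost never minimized by disks, \emph{Ann. Global Anal. Geom.} 47 (2015).
\bibitem{BHM} B. Bogosel, A. Henrot, M. Michetti, Optimization of Neumann eigenvalues under convexity and geometric constraints, arXiv:2402.04117.
\bibitem{BH} D. Bucur, A. Henrot, Maximization of the second non-trivial Neumann eigenvalue, \emph{Acta Math.} 222 (2019).
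\bibitem{CF} L. Cavallina, K. Funano, A. Henrot, A. Lemenant, I. Lucardesi, S. Sakaguchi, Two extremum problems for Neumann eigenvalues, arXiv:2312.13747.
\bibitem{Fa} S. Farrington, On the isoperimetric and isodiametric inequalities and the minimisation of eigenvalues of the Laplacian, \emph{J. Geom. Anal.} 35 (2025).
\bibitem{FL} R. L. Frank, S. Larson, Semiclassical inequalities for Dirichlet and Neumann Laplacians on convex domains, arXiv:2410.04769.
\bibitem{GNP} A. Girouard, N. Nadirashvili, I. Polterovich, Maximization of the second positive Neumann eigenvalue for planar domains, \emph{J. Differential Geom.} 83 (2009).
\bibitem{Gr} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.
\bibitem{HS} B. Helffer, M. Persson Sundqvist, On nodal domains in Euclidean balls, \emph{Proc. Amer. Math. Soc.} 144 (2016).
\bibitem{HLL} A. Henrot, A. Lemenant, I. Lucardesi, An isoperimetric problem with two distinct solutions, arXiv:2210.17225.
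\bibitem{HM} A. Henrot, M. Michetti, Optimal bounds for Neumann eigenvalues in terms of the diameter, \emph{Ann. Math. Qu\'e.} 48 (2024).
\bibitem{HP} A. Henrot, M. Pierre, \emph{Shape Variation and Optimization}, EMS Tracts in Mathematics 28, 2018.
\bibitem{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, second edition, Springer, 1976.
\bibitem{Kr} P. Kr\"oger, On upper bounds for high order Neumann eigenvalues of convex domains in Euclidean space, \emph{Proc. Amer. Math. Soc.} 127 (1999).
\bibitem{LN} J. Lamboley, A. Novruzi, Polygons as optimal shapes with convexity constraint, \emph{SIAM J. Control Optim.} 48 (2009/10).
\bibitem{LNP} J. Lamboley, A. Novruzi, M. Pierre, Regularity and singularities of optimal convex shapes in the plane, \emph{Arch. Ration. Mech. Anal.} 205 (2012).
\bibitem{LS} R. S. Laugesen, B. A. Siudeja, Maximizing Neumann fundamental tones of triangles, \emph{J. Math. Phys.} 50 (2009).
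\bibitem{Ma} V. Maz'ya, On the boundedness of first derivatives for solutions to the Neumann--Laplace problem in a convex domain, \emph{J. Math. Sci. (N.Y.)} 159 (2009).
\bibitem{Pa} D. Pauly, On the Maxwell and Friedrichs/Poincar\'e constants in ND, \emph{Math. Z.} 293 (2019).
\bibitem{SA} P. R. Scott, P. W. Awyong, Inequalities for convex sets, \emph{J. Inequal. Pure Appl. Math.} 1 (2000).
\bibitem{TW} Q. Tang, Z. Wang, Strict Neumann P\'olya inequality for simply connected planar Lipschitz domains, arXiv:2612.14211.
\end{thebibliography}
\end{document}
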